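\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Order-Optimality of Decentralized Coded Caching\\ Follows from a Single Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    In decentralized coded caching, users store random bits of each
    file, and the server exploits the overlaps among their caches to
    serve several requests at once. Maddah-Ali and Niesen proved that
    the rate of this scheme is at most $12$ times that of the best
    centralized scheme. Their proof treats four parameter regimes
    separately. Later proofs obtain better constants from stronger
    entropy bounds, and they too compare the bounds piece by piece.

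    We give a proof that covers all parameters at once and uses only
    counting. If the decentralized scheme has rate $r$, it is enough to
    ask how $\lceil r/2\rceil$ users could recover the whole library.
    This yields the theorem with the constant $6$ in place of $12$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A cache is filled before its owner's request is known, in the hope of
shortening the transmission needed afterward. Maddah-Ali and Niesen
showed that coding lets the caches of many users contribute jointly to
this saving~\cite{mn14}. They then showed that the caches need not be
coordinated: random placement achieves a rate within a factor $12$ of
the optimum for any number of files $N$, number of users $K$, and cache
size $M$~\cite{mn15}.

A proof of such a result needs a family of lower bounds on the optimal
rate, usually indexed by the number $s$ of users on one side of a cut.
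It must then show that some member of the family is close to the
achievable rate. This comparison has been carried out in two main ways.

\begin{itemize}
    \item \emph{Splitting into Regimes:} The proof in~\cite{mn15} takes
        the cut-set bound from~\cite{mn14} and divides the parameters
        into four regimes, which are handled with three different
        choices of $s$. For the centralized scheme of~\cite{mn14},
        stronger lower bounds, again followed by a case analysis, give
        the factors $8$~\cite{stc15,st16} and $4$~\cite{gr15}.

    \item \emph{Checking Corner Points:} Alternatively, one finds the
        corners of a piecewise-linear lower bound, reduces the
        comparison to these corners by convexity, and estimates the
        ratio at each. Wang, Lim, and Gastpar obtain in this way the
        factor $4.7$ for the decentralized scheme with time
        sharing~\cite{wlg16}. For the improved delivery procedure
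        of~\cite{yma16}, Wang, Saeedi Bidokhti, and Wigger reach $2.315$
        with a numerical maximization~\cite{wsw17}, and Yu, Maddah-Ali,
        and Avestimehr reach $2.00884$~\cite{yma17}.
\end{itemize}

Neither regimes nor corner points are needed for the theorem
of~\cite{mn15}. We let the achievable rate $r$ itself select the cut, by
taking $s=\lceil r/2\rceil$ users. These users can recover the library
from their caches and $\lceil N/s\rceil$ transmissions. Hence the rate
$R$ of any scheme satisfies
\begin{equation*}
    N \leq sM+\lceil N/s\rceil R,
\end{equation*}
and two lines of arithmetic turn this into $R\geq r/6$. For instance,
with $N=100$, $K=20$, and $M=25$, the rate $r$ is just below $3$. The
rule selects two users, and the inequality reads $100\leq 50+50R$, so
that $R\geq 1$.

Sections~\ref{sec:problem} and~\ref{sec:algorithm} describe the model
and the algorithm of~\cite{mn15}. Section~\ref{sec:performance} states
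the results, Section~\ref{sec:extensions} gives two further uses of the
argument, and Section~\ref{sec:discussion} relates it to earlier work.
The proofs, which rely on no earlier caching result, are in the
appendices.

\section{Problem Setting}
\label{sec:problem}

We use the model of~\cite{mn14,mn15}. A server holds a \emph{library} of
$N$ independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^F$, and
broadcasts without error to $K$ users. Each user can store $MF$ bits,
where $M\in[0,N]$. We write $[K]\triangleq\{1,\dots,K\}$ and
\begin{equation*}
    q\triangleq M/N.
\end{equation*}

In the \emph{placement} phase, user $k$ stores an arbitrary function
$Z_k$ of the library that takes at most $2^{MF}$ values. In the
\emph{delivery} phase, a request vector $d=(d_1,\dots,d_K)\in[N]^K$ is
announced. The server sends an arbitrary function $X_d$ of the library
that takes at most $2^{RF}$ values, and user $k$ estimates $W_{d_k}$
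from $(Z_k,X_d,d)$. All of these operations may depend on a public
random \emph{seed} that is independent of the library.

The rate $R$ is \emph{achievable} if, for every $\varepsilon>0$ and all
large $F$, there is such a scheme in which, for each $d$, all users
decode correctly with probability at least $1-\varepsilon$. The infimum
of the achievable rates is denoted by $R^\star(M)$. Coordinated, coded,
and nonlinear placements are all allowed in this definition.

\begin{example}[\emph{A Cut with Two Users}]
    \label{eg:cut}
    Let $N=5$, and consider three request vectors in which the first two
    users ask for the files $(1,2)$, $(3,4)$, and $(5,5)$. The two
    caches and the three corresponding messages determine all five
    files. Since $5F$ random bits have no substantially shorter
    description, we need $5\leq 2M+3R$.
    Appendix~\ref{sec:proof_gap} makes this count precise.
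\end{example}

\section{The Decentralized Coded Caching Algorithm}
\label{sec:algorithm}

Algorithm~\ref{alg:1} restates the scheme of~\cite{mn15}. For
$\mc{T}\subseteq[K]$, let $V_{k,\mc{T}}$ be the string of those bits of
$W_{d_k}$ that are cached by the users in $\mc{T}$ and by no others.
Strings are padded with zeros to a common length before they are added
modulo two. Of the two delivery procedures, the server runs the one with
the shorter output.

\begin{algorithm}[h!]
    \caption{Decentralized Coded Caching (Maddah-Ali and Niesen~\cite{mn15})}
    \label{alg:1}
    \begin{algorithmic}[1]
        \Procedure{Placement}{}
        \State each user independently stores a uniformly random set of
        $m=\lfloor qF\rfloor$ bits of each file
        \EndProcedure
        \Statex
        \Procedure{Delivery}{$d$}
        \State for each nonempty $\mc{S}\subseteq[K]$, send
        $\bigoplus_{k\in\mc{S}}V_{k,\mc{S}\setminus\{k\}}$
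        \EndProcedure
        \Statex
        \Procedure{Delivery'}{$d$}
        \State for each requested file, send $F-m+\lceil\sqrt{F}\rceil$
        random parity checks of that file
        \EndProcedure
    \end{algorithmic}
\end{algorithm}

\begin{remark}
    The coefficients of the parity checks are independent uniform bits.
    They and the cached positions form the seed. The number of checks is
    left implicit in the algorithm of~\cite{mn15}. At least $F-m$ are
    needed, and we will see that the number above suffices.
\end{remark}

\section{Performance Analysis}
\label{sec:performance}

\subsection{Rate of the Decentralized Scheme}

The following is \cite[Theorem~1]{mn15}, written in a form that suits
our argument. A short proof is given in Appendix~\ref{sec:proof_rate}.

\begin{theorem}
    \label{thm:rate}
    For all $N$, $K$, and $M\in[0,N]$, the error probability of
    Algorithm~\ref{alg:1} tends to zero as $F\to\infty$, and its
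    worst-case rate converges in probability to
    \begin{equation}
        \label{eq:rate}
        R_D(M)\triangleq\min\biggl\{\sum_{k=1}^K(1-q)^k,\ N(1-q)\biggr\}.
    \end{equation}
    In particular, every rate above $R_D(M)$ is achievable.
\end{theorem}

\begin{remark}
    Summing the geometric series gives the expressions in~\cite{mn15},
    namely $R_D(0)=\min\{N,K\}$ and, for $M>0$,
    \begin{equation*}
        R_D(M)=K(1-M/N)
        \min\biggl\{\frac{N}{KM}\bigl(1-(1-M/N)^K\bigr),\ \frac{N}{K}\biggr\}.
    \end{equation*}
\end{remark}

\subsection{Comparison with the Optimal Centralized Scheme}

We can now state the main result.

\begin{theorem}
    \label{thm:gap}
    For all $N$, $K$, and $M\in[0,N]$,
    \begin{equation*}
        R_D(M)\leq 6R^\star(M).
    \end{equation*}
\end{theorem}

The proof is in Appendix~\ref{sec:proof_gap}. Theorem~\ref{thm:gap}
contains \cite[Theorem~2]{mn15}, which is the same statement with the
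constant $12$. The rate of the centralized scheme of~\cite{mn14} is at
least $R^\star(M)$, so the corollary in~\cite{mn15} that compares the two
schemes follows as well.

\section{Extensions}
\label{sec:extensions}

Nothing in this section is needed for Theorem~\ref{thm:gap}.

\subsection{A Smaller Constant}

When $s$ does not divide $N$, the last request vector is partly wasted,
as in Example~\ref{eg:cut}. This costs a factor $3/2$ in the proof of
Theorem~\ref{thm:gap}. If the count is replaced by the chain rule for
entropy, the same cut gives the following result, which is proved in
Appendix~\ref{sec:proof_four}.

\begin{theorem}
    \label{thm:four}
    For all $N$, $K$, and $M\in[0,N]$, we have $R_D(M)\leq 4R^\star(M)$.
\end{theorem}

\subsection{Other Delivery Rules}

The proofs of Theorems~\ref{thm:gap} and~\ref{thm:four} use only two
properties of the rate $r$, namely $r\leq\min\{N,K\}$ and $q(r+1)\leq1$.
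Any scheme with these properties therefore has the same guarantees.

\begin{example}[\emph{Threshold Rule}]
    It is suggested in~\cite{mn15} that the server may simply run the
    first delivery procedure when $M>1$ and the second otherwise. For
    $M>1$, the rate $r=\sum_{k=1}^K(1-q)^k$ satisfies $r\leq K$ and
    $q(r+1)\leq 1$, and hence $r<N/M<N$. For $M\leq1$, the rate
    $r=(1-q)\min\{N,K\}$ satisfies $qr\leq(1-q)M\leq1-q$. Thus this rule
    is also within a factor $4$ of optimal.
\end{example}

\section{Discussion}
\label{sec:discussion}

\subsection{Connection to Earlier Bounds}

The lower bounds that we use are known, and we prove them only to keep
the paper self-contained. Combining $s$ caches with several
transmissions is the cut-set argument of~\cite{mn14}, where
$\lfloor N/s\rfloor$ transmissions are used. The version with
$\lceil N/s\rceil$ transmissions is a special case of a bound of
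Sengupta, Tandon, and Clancy~\cite{stc15}; see
\cite[Corollary~1]{st16}. The bound $R\geq s(1-sq)$ in
Appendix~\ref{sec:proof_four} is part of \cite[Theorem~1]{wsw17}. It is
derived there from Han's inequality, and our derivation adapts the usual
chain-rule proof of such inequalities. The device in
Appendix~\ref{sec:proof_rate} of ordering the users and counting the
bits missed by the first $k$ of them also has precedents,
see~\cite{wltl15,yma16}.

What we add is the choice $s=\lceil r/2\rceil$ together with the
estimate~\eqref{eq:key} below, which replaces the whole comparison of
upper and lower bounds. The closest argument we know is the short
comparison in~\cite{yma17} for $N\geq K(K+1)/2$. It takes $s=K$ or
$s=\lfloor N/M\rfloor$ according to the size of $M$, and it rests on the
stronger converse developed in that paper. Our constants are larger than
those of~\cite{wsw17,yma17}; the gain is in the length of the proof and
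the tools it needs.

\subsection{Why One Cut Suffices}

The rate $r$ may be limited by the number of users, by the number of
files, or by the cache size, and the regimes in~\cite{mn15} keep track of
which limit applies. A cut of about $r/2$ users respects all three limits
automatically. There are enough users to form it, there are enough files
for them to request, and their caches together hold at most about half of
the library when $r$ is large. The remaining regimes in~\cite{mn15} guard
against rounding $s$ down to zero. Rounding up avoids that problem, and
the extra unit in $q(r+1)\leq1$ pays for the rounding, however small $r$
is.

\appendices

\section{Proof of Theorem~\ref{thm:rate}}
\label{sec:proof_rate}

The first delivery procedure never fails. A user $k\in\mc{S}$ has cached
every term of the sum for $\mc{S}$ except $V_{k,\mc{S}\setminus\{k\}}$,
and so recovers that term. As $\mc{S}$ varies, these terms supply all the
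bits of $W_{d_k}$ that user $k$ lacks.

To find its rate, fix a file and a set $\mc{T}\subseteq[K]$. Let $Y$ be
the fraction of the file cached by exactly the users in $\mc{T}$, and put
$p_{\mc{T}}\triangleq q^{|\mc{T}|}(1-q)^{K-|\mc{T}|}$, with $0^0=1$. A
user stores a given bit with probability $m/F\to q$. It stores both of
two given bits with probability $m(m-1)/(F(F-1))\to q^2$, and hence
stores neither with probability tending to $(1-q)^2$. Since the users are
independent, $\mathbb{E}Y\to p_{\mc{T}}$ and
$\mathbb{E}Y^2\to p_{\mc{T}}^2$. By Chebyshev's inequality,
$Y\to p_{\mc{T}}$ in probability, simultaneously for the finitely many
files and sets.

All terms of the sum for $\mc{S}$ therefore have the same limiting
normalized length, namely $p_{\mc{S}\setminus\{k\}}$ with $k=\min\mc{S}$.
Grouping the sets $\mc{S}$ by their smallest element, we find that for
every request vector the rate tends to
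\begin{equation*}
    \sum_{k=1}^K\ \sum_{\mc{T}\subseteq\{k+1,\dots,K\}}p_{\mc{T}}
    =\sum_{k=1}^K(1-q)^k,
\end{equation*}
because the inner sum is the limiting probability that users $1,\dots,k$
all miss a given bit.

In the second procedure, a user's cache leaves $2^{F-m}$ candidates for
its file. Each wrong candidate passes each parity check independently
with probability $1/2$. By the union bound, the user fails with
probability at most $2^{-\sqrt{F}}$. The largest possible number of
distinct requests is $\min\{N,K\}$, so the worst-case rate tends to
$(1-q)\min\{N,K\}$.

Since $\sum_{k=1}^K(1-q)^k\leq K(1-q)$, the smaller of the two rates
is~\eqref{eq:rate}. Finally, any $R>R_D(M)$ is achieved by declaring an
error when the message exceeds $RF$ bits, an event of vanishing
probability. \hfill$\square$

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:proof_gap}

Write $r\triangleq R_D(M)$; we may assume that $r>0$. By~\eqref{eq:rate},
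\begin{equation}
    \label{eq:facts}
    r\leq\min\{N,K\}
    \qquad\text{and}\qquad
    q(r+1)\leq q\sum_{k=0}^K(1-q)^k\leq1.
\end{equation}
Set
\begin{equation*}
    s\triangleq\lceil r/2\rceil,
    \qquad
    t\triangleq\lceil N/s\rceil.
\end{equation*}
Then $1\leq s\leq\min\{N,K\}$ and $N\leq st\leq N+s-1\leq 3N/2$. The
numbers $s$ and $r+1-s$ are both at least $r/2$, and the larger of them
is at least $(r+1)/2$. Hence, by~\eqref{eq:facts},
\begin{equation}
    \label{eq:key}
    s(1-sq)\geq\frac{s(r+1-s)}{r+1}\geq\frac{r}{4}.
\end{equation}

Let $R$ be achievable, and take a scheme of rate $R$ with error
probability at most $1/(2t)$. Since $st\geq N$, there are $t$ request
vectors in which users $1,\dots,s$ between them ask for every file. With
probability at least $1/2$, decoding succeeds for all $t$ vectors. When
it does, the $s$ caches and the $t$ messages determine the library. For
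each value of the seed, this can happen for at most $2^{(sM+tR)F}$ of the
$2^{NF}$ equally likely libraries. Thus $1/2\leq2^{(sM+tR-N)F}$ for all
large $F$, which forces
\begin{equation*}
    N\leq sM+tR.
\end{equation*}
Together with~\eqref{eq:key}, this gives
\begin{equation*}
    R\geq\frac{N-sM}{t}
    =\frac{N}{st}\cdot s(1-sq)
    \geq\frac{2}{3}\cdot\frac{r}{4}
    =\frac{r}{6}.
\end{equation*}
Taking the infimum over $R$ proves the theorem. \hfill$\square$

\section{Proof of Theorem~\ref{thm:four}}
\label{sec:proof_four}

Let $r>0$ and $s$ be as in Appendix~\ref{sec:proof_gap}, and take a
scheme of rate $R$ with error probability at most $\varepsilon$. Let $Z$
consist of $Z_1,\dots,Z_s$ and the seed. By the chain rule, the $N$
numbers
\begin{equation*}
    h_n\triangleq H(W_n\mid Z,W_1,\dots,W_{n-1})
\end{equation*}
add up to $H(W_1,\dots,W_N\mid Z)\geq(N-sM)F$. Choose a request vector
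$d$ in which $d_1<\dots<d_s$ are the indices of the $s$ largest of these
numbers. Then
\begin{equation*}
    s(1-sq)F
    \leq\sum_{k=1}^s h_{d_k}
    \leq H(W_{d_1},\dots,W_{d_s}\mid Z)
    \leq RF+1+\varepsilon sF.
\end{equation*}
The second inequality follows from the chain rule, since conditioning
does not increase entropy. The third follows from $H(X_d)\leq RF$ and
Fano's inequality, since $(Z,X_d)$ yields these $s$ files with error
probability at most $\varepsilon$. Letting $F\to\infty$ and then
$\varepsilon\to0$ shows that every achievable $R$ is at least $s(1-sq)$,
which is at least $r/4$ by~\eqref{eq:key}. \hfill$\square$

\end{document}
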